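\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\dfree}{d_{\mathrm{free}}}
\newcommand{\FD}{\F(\!(D)\!)}

\title{A Short Existence Proof for\\ Strongly MDS Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convolutional code is strongly MDS if its column distances meet the
generalized Singleton bound as soon as its parameters permit.
Gluesing-Luerssen, Rosenthal and Smarandache proved that such codes of
rate $(n-1)/n$ exist for every degree and in every characteristic. We
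give a direct proof. A parity check matrix is defined by one formula,
and a codeword of small weight is excluded by one determinant. The same
argument yields, for every rate and degree, a code which is both strongly
MDS and of maximum distance profile. We also give a short proof that the
maximum distance profile passes to the dual code.
\end{abstract}

\section{Introduction}

The existence of MDS block codes takes a few lines to prove: one writes
down a Vandermonde matrix and looks at a determinant. For convolutional
codes with optimal column distances the known arguments are considerably
longer. The purpose of this paper is to give a proof of the same kind as
the one for block codes.

Let $\F$ be a finite field, let $0<k<n$, and put
\[
   r:=n-k.
\]
A \emph{convolutional code} of rate $k/n$ is the row space
$\C\subseteq\FD^n$, over the field of formal Laurent series, of a matrix
$G\in\F[D]^{k\times n}$ of rank $k$. Such a $G$ is a \emph{generator
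matrix}. The least sum of row degrees of a generator matrix is the
\emph{degree} $\delta$, and $\C$ is called an $(n,k,\delta)$-code. A
\emph{parity check matrix} is a generator matrix $H\in\F[D]^{r\times n}$
of the dual code $\C^\perp$, so that $\C=\{v\mid vH\T=0\}$. We use two
classical facts of Forney~\cite{Fo70,Fo75}, and no other result on
convolutional codes.
\begin{itemize}
\item[(F1)] A code and its dual have the same degree. Thus $\delta$ is
also the least sum of row degrees of a parity check matrix.
\item[(F2)] Every code has a generator matrix whose constant coefficient
has full row rank.
\end{itemize}

Strongly MDS codes and codes with maximum distance profile were
introduced by Gluesing-Luerssen, Rosenthal and Smarandache~\cite{GRS};
the definitions are recalled in Section~\ref{S2}. Their main theorem
\cite[Theorem~3.10]{GRS} provides strongly MDS $(n,n-1,\delta)$-codes for
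all $n$ and $\delta$, over suitable finite fields of any prescribed
characteristic. The proof passes to a systematic form, characterizes
superregular Toeplitz matrices, shows that they exist, and solves a
partial realization problem in order to return to a polynomial matrix of
degree $\delta$. Hutchinson, Rosenthal and Smarandache~\cite{HRS} showed
by systems theory that the maximum distance profile is generic, which
gives strongly MDS codes when $r\mid\delta$. The conjecture that both
properties can be had together for all parameters
\cite[Conjecture~3.11]{GRS} was proved by Hutchinson~\cite{Hu}, again
through partial realization. Napp and Smarandache~\cite{NS} gave a
construction.

Among the explicit constructions of codes with maximum distance profile,
see for instance \cite{ANNR,ANP13,Li}, the closest to ours is that of
Lieb~\cite{Li}. For $r\mid\delta$ she fills the parity check matrix
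directly with powers $\alpha^{2^i}$, and so avoids realization theory.
Her verification rests on the superregularity theorem of Almeida, Napp
and Pinto~\cite{ANP16} and on the criterion of~\cite{GRS} in terms of
full-size minors. That this criterion forces the matrix to be left prime
when $r\mid\delta$ was shown by Alfarano and Lieb~\cite{AL}.

Our proof needs none of these results, and neither a systematic form nor
a realization. We take squares as exponents, so that the diagonal of a
minor, when it has no zero, gives the only term of lowest degree. We then
read off from the support of a codeword of small weight a singular
submatrix with such a diagonal. The ingredients have precedents. Isolating
an extreme term of a determinant is the method of \cite{ANP13,ANP16}.
Quadratic exponents were used for triangular matrices by Pudl\'ak
\cite[Section~6]{Pu} in his work on tree codes of rate $1/2$, and cutting
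a linear dependence down to a leading square block appears in
\cite[Section~5]{Pu}. The use of the Singleton bound to identify the
degree comes from the appendix of~\cite{GRS}. What we add is the band
matrix~\eqref{e-A}, together with the observation that a band narrow
enough to give degree $\delta$ contains every diagonal that is needed,
all the way up to the Singleton bound.

Section~\ref{S2} contains the definitions and, for completeness, proofs
of the two known upper bounds behind them. The existence theorem is
proved in Section~\ref{S3} and illustrated in Section~\ref{S4}.
Section~\ref{S5}, which is independent of the construction, treats the
duality theorem of~\cite{GRS}.

\section{Column Distances and the Strong MDS Property}\label{S2}

For a power series $v=\sum_{t\ge0}v_tD^t$ with $v_t\in\F^n$, write
$v_{[0,j]}:=(v_0,\ldots,v_j)$. The $j$th \emph{column distance} $d^c_j$ of
$\C$ is the least Hamming weight of $v_{[0,j]}$ over all power series
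$v\in\C$ with $v_0\ne0$. The \emph{free distance} $\dfree$ is the least
total weight of a nonzero codeword. Since codewords can be shifted,
$d^c_j\le\dfree$. Put
\[
   S(\delta):=r\Big(\Big\lfloor\frac{\delta}{k}\Big\rfloor+1\Big)+\delta+1,
\]
a strictly increasing function of $\delta$. Part~(a) below is
from~\cite{GRS}, and part~(b) is the \emph{generalized Singleton bound} of
Rosenthal and Smarandache~\cite{RS}.

\begin{prop}\label{P-bounds}
Every $(n,k,\delta)$-code satisfies
\[
  \text{\rm(a)}\ \ d^c_j\le r(j+1)+1\ \text{ for all }j\ge0,
  \qquad
  \text{\rm(b)}\ \ \dfree\le S(\delta).
\]
\end{prop}

\begin{proof}
(a) Apply (F2) to the dual code. After permuting the coordinates we have
a parity check matrix $[P,Q]$ with $P(0)\in\F^{r\times r}$ invertible.
Then $P$ is invertible over $\F[[D]]$, so some power series codeword has
the constants $1,0,\ldots,0$ as its last $k$ coordinates. Its weight up
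to time $j$ is at most $r(j+1)+1$.

(b) Let $m=\lfloor\delta/k\rfloor$. By (F1) there is a parity check matrix
$H$ whose row degrees sum to $\delta$. The map $v\mapsto vH\T$ sends the
polynomial vectors of degree at most $m$ into an $\F$-space of dimension
$r(m+1)+\delta=S(\delta)-1$. These vectors have $n(m+1)\ge S(\delta)$
coefficients, because $k(m+1)>\delta$. Any $S(\delta)$ of these positions
therefore support a nonzero element of the kernel.
\end{proof}

The two bounds cross between the times
\[
  L:=\Big\lfloor\frac{\delta}{k}\Big\rfloor+\Big\lfloor\frac{\delta}{r}\Big\rfloor
  \quad\text{and}\quad
  M:=\Big\lfloor\frac{\delta}{k}\Big\rfloor+\Big\lceil\frac{\delta}{r}\Big\rceil .
\]
Indeed, $r(j+1)+1$ is at most $S(\delta)$ exactly for $j\le L$, and at
least $S(\delta)$ exactly for $j\ge M$.

\begin{defi}[see \cite{GRS}]
An $(n,k,\delta)$-code is \emph{strongly MDS} if $d^c_M=S(\delta)$. It has
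a \emph{maximum distance profile} if $d^c_j=r(j+1)+1$ for $0\le j\le L$.
\end{defi}

Thus a code has both properties as soon as
\begin{equation}\label{e-goal}
   d^c_j=\min\{r(j+1)+1,\ S(\delta)\}\quad\text{for all }j\ge0 .
\end{equation}

\section{Existence of Strongly MDS $(n,k,\delta)$-Codes}\label{S3}

In this section we construct a code satisfying~\eqref{e-goal}. Rows,
columns and positions are numbered from $0$. The only tool is the
following form of the rearrangement inequality.

\begin{lemma}\label{L-det}
Let $x_0<\dots<x_{\ell-1}$ and $y_0<\dots<y_{\ell-1}$ be integers. Let $B$
be an $\ell\times\ell$ matrix over $\F_p[z]$ in which each entry $B_{ab}$
is either $z^{(x_a-y_b)^2}$ or $0$. If no diagonal entry is $0$, then
$\det B\ne0$.
\end{lemma}

\begin{proof}
A permutation $\sigma$ contributes to $\det B$ either $0$ or
$\pm z^{e(\sigma)}$, where $e(\sigma)=\sum_a(x_a-y_{\sigma(a)})^2$. If
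$a<b$ and $\sigma(a)>\sigma(b)$, then exchanging these two values lowers
$e(\sigma)$ by $2(x_b-x_a)(y_{\sigma(a)}-y_{\sigma(b)})>0$. Hence the
identity is the only permutation that minimizes $e$. Its contribution is
nonzero and cannot cancel.
\end{proof}

Given $\delta\ge0$ and $\alpha\in\F$, define an infinite matrix
$A=(A_{ic})_{i,c\ge0}$ by
\begin{equation}\label{e-A}
  A_{ic}:=\begin{cases}
     \alpha^{(ni-rc)^2}&\text{if }\ 0\le i-r\lfloor c/n\rfloor<r+\delta,\\
     0&\text{otherwise.}
  \end{cases}
\end{equation}
We call the positions in the first case the \emph{band}. Since
$A_{i+r,c+n}=A_{ic}$, we have
\[
  A=\begin{bmatrix}
     H_0&&&\\ H_1&H_0&&\\ H_2&H_1&H_0&\\ \vdots&\vdots&\vdots&\ddots
    \end{bmatrix}
  \quad\text{with }H_s\in\F^{r\times n}.
\]
Put $H:=\sum_sH_sD^s\in\F[D]^{r\times n}$ and
$\C:=\{v\in\FD^n\mid vH\T=0\}$. A power series $v$ belongs to $\C$ if and
only if $Aw\T=0$, where $w=(w_0,w_1,\ldots)$ is the sequence of scalars
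obtained by concatenating $v_0,v_1,\ldots$

\begin{theo}\label{T-main}
Let $0<k<n$, let $\delta\ge0$, and let $p$ be a prime. Let
$\F=\F_p(\alpha)$ be a finite field of degree
$N\ge S(\delta)\,n^2(r+\delta)^2$ over $\F_p$. Then $\C$ is an
$(n,k,\delta)$-code satisfying~\eqref{e-goal}. In particular, it is
strongly MDS and has a maximum distance profile.
\end{theo}

\begin{proof}
Write $S=S(\delta)$ and $m=\lfloor\delta/k\rfloor$.

\smallskip
\noindent\underline{Step 1:} \emph{A square submatrix of $A$ of order at
most $S$ whose diagonal lies in the band is nonsingular.}

Replace $\alpha$ by an indeterminate $z$. By Lemma~\ref{L-det} the
determinant becomes a nonzero polynomial over $\F_p$. At a position of
the band we have $ni-rc=nu-rb$ with $0\le u<r+\delta$ and $0\le b<n$, so
$|ni-rc|<n(r+\delta)$. The polynomial thus has degree less than $N$, and
$\alpha$ is not a root of it.

In particular, the first $r$ columns of $H_0$ are independent. So $H$ has
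rank $r$, and $\C$ has rate $k/n$.

\smallskip
\noindent\underline{Step 2:} \emph{$d^c_j\ge\min\{r(j+1)+1,\,S\}$ for all
$j\ge0$.}

Suppose that $v\in\C$ is a power series with $v_0\ne0$ such that
$v_{[0,j]}$ has weight $d\le\min\{r(j+1),\,S-1\}$. Let
$c_0<\dots<c_{d-1}$ be the nonzero positions of $v_{[0,j]}$, and put
$t_i:=\lfloor c_i/n\rfloor$. In column $c_i$ the band begins in row
$rt_i$. Let $\ell$ be the least $i$ with $rt_i>i$, or $\ell=d$ if there is
none. Then $\ell\ge1$, because $t_0=0$.

The first $\ell$ rows of $A$ vanish in the columns $c_i$ with $i\ge\ell$,
since there $rt_i\ge rt_\ell>\ell$. They also vanish in all columns
$c\ge n(j+1)$, since $\ell\le r(j+1)$. The first $\ell$ equations of
$Aw\T=0$ therefore read
\[
   B\,(w_{c_0},\ldots,w_{c_{\ell-1}})\T=0,
\]
where $B$ is the submatrix of $A$ with rows $0,\ldots,\ell-1$ and columns
$c_0,\ldots,c_{\ell-1}$. Hence $B$ is singular.

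On the other hand, let $i<\ell$. Then $i\ge rt_i$ by the choice of $\ell$.
Moreover,
\begin{alignat*}{2}
  i&<S-1=r(m+1)+\delta\le r(t_i+1)+\delta
     &\qquad&\text{if }t_i\ge m,\\
  i&\le c_i<n(t_i+1)\le r(t_i+1)+km\le r(t_i+1)+\delta
     &&\text{if }t_i<m.
\end{alignat*}
In both cases $0\le i-rt_i<r+\delta$. So the diagonal of $B$ lies in the
band, contrary to Step~1.

\smallskip
\noindent\underline{Step 3:} \emph{$\C$ has degree $\delta$.}

By~\eqref{e-A}, the degree of row $a$ of $H$ is the number of integers
$i\equiv a\pmod r$ with $r\le i<r+\delta$. These numbers sum to $\delta$,
so $\C$ has degree $\delta'\le\delta$ by (F1). Step~2 and
Proposition~\ref{P-bounds}(b) give $S(\delta)\le d^c_M\le S(\delta')$,
whence $\delta'=\delta$. Now \eqref{e-goal} follows from Step~2 and
Proposition~\ref{P-bounds}.
\end{proof}

The case $k=n-1$ is the existence theorem \cite[Theorem~3.10]{GRS}. The
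general case is the statement conjectured there and first proved
in~\cite{Hu}.

\begin{rem}\label{R-field}
Every sufficiently large finite field contains a suitable $\alpha$, prime
fields included. In Step~2 we have $rt_i\le i<S-1\le r(M+1)$ for
$i<\ell$, so $t_i\le M$. Each minor used in the proof is thus determined
by a subset of the first $n(M+1)$ columns. It is a nonzero polynomial in
$\alpha$ of degree less than $S(\delta)n^2(r+\delta)^2$. In any field with
more than $2^{n(M+1)}S(\delta)n^2(r+\delta)^2$ elements, some
$\alpha\ne0$ avoids all roots of these polynomials.
\end{rem}

\section{Examples}\label{S4}

We write out the construction in two cases, with $\alpha$ as in
Theorem~\ref{T-main}.

\begin{exa}
For rate $(n-1)/n$, the case treated in~\cite{GRS}, the parity check
matrix is
\[
   H=[h_0,\ldots,h_{n-1}],\qquad
   h_b=\sum_{s=0}^{\delta}\alpha^{(ns-b)^2}D^s .
\]
For $n=2$ and $\delta=2$ this is
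$[\,1+\alpha^4D+\alpha^{16}D^2,\ \alpha+\alpha D+\alpha^9D^2\,]$, and the
column distances are $2,3,4,5,6,6,\ldots$
\end{exa}

\begin{exa}
For $(n,k,\delta)=(3,1,1)$ the number $r=2$ does not divide $\delta$, and
$L=1$ differs from $M=2$. The band has height $3$, and
\[
  H=\begin{bmatrix}
     1+\alpha^{36}D&\alpha^4+\alpha^{16}D&\alpha^{16}+\alpha^4D\\
     \alpha^9&\alpha&\alpha
    \end{bmatrix}.
\]
Taking $2\times2$ minors shows that, up to nonzero constant factors in the
three coordinates, the code is generated by
$[\,1-D,\ 1-\alpha^{12}D,\ 1-\alpha^{24}D\,]$. Its column distances are
$3,5,6,6,\ldots$
\end{exa}

\section{The Dual of a Code with Maximum Distance Profile}\label{S5}

The duality theorem \cite[Theorem~5.4]{GRS} was derived from criteria for
the minors of the sliding generator and parity check matrices. The linear
algebra underlying that proof can be applied directly to the support of
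one dual codeword, and then the criteria are not needed.

\begin{theo}
Let $\C$ be any $(n,k,\delta)$-code. If one of $\C$ and $\C^\perp$ has a
maximum distance profile, then so has the other.
\end{theo}

\begin{proof}
By (F1) the two codes have the same $L$. By symmetry, suppose that $\C$
has a maximum distance profile and $\C^\perp$ does not. By
Proposition~\ref{P-bounds}(a) there is a least $j\le L$ for which some
power series $y\in\C^\perp$ with $y_0\ne0$ has weight at most $k(j+1)$ up
to time $j$. Let $T$ be the support of the reversed vector
$(y_j,\ldots,y_0)$, and number the blocks of this vector $0,\ldots,j$ from
the left. For $1\le s\le j$ the weight of $y_{[0,j-s]}$ exceeds
$k(j+1-s)$, by minimality of $j$. Hence $T$ has at most $ks$ positions in
the first $s$ blocks.

Enlarge $T$ to exactly $k(j+1)$ positions, each time adding the rightmost
position not yet in $T$. Then for $0\le s\le j$ the blocks $s,\ldots,j$
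contain at least $k(j+1-s)$ positions of $T$. Indeed, either these blocks
lie entirely in $T$, or nothing was added to the first $s$ blocks.

By (F2), the truncations $v_{[0,j]}$ of the power series $v\in\C$ form an
$\F$-space of dimension at least $k(j+1)=|T|$. Their coordinates in $T$
satisfy the nontrivial relation $\sum_{t=0}^jv_ty_{j-t}\T=0$, which is the
coefficient of $D^j$ in $vy\T=0$. So some nonzero $v_{[0,j]}$ vanishes on
$T$. If $v_s$ is its first nonzero block, then the codeword $D^{-s}v$
shows that $\C$ has $d^c_{j-s}\le(n-k)(j+1-s)$, a contradiction.
\end{proof}

\section{Conclusion}

The band matrix~\eqref{e-A} gives codes all of whose column distances are
optimal, for every rate, degree and characteristic. The height of the band
bounds the degree, and the rearrangement inequality bounds the distances.
Divisibility of $\delta$ by $k$ or $n-k$ plays no role.

We have made no attempt to keep the field small, and the bounds in
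Theorem~\ref{T-main} and Remark~\ref{R-field} are crude. Far smaller
fields suffice for special parameters; see~\cite{SQF} for recent
constructions and lower bounds in the case of memory one.

\end{document}
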